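\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}

\title{Bigons and the invariance of\\ triply graded link homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\K}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\lra}{\longrightarrow}

\begin{document}
\maketitle
\baselineskip 14pt

\begin{abstract}
We give a short proof of the theorem of Khovanov and Rozansky that the triply
graded homology of a closed braid is a link invariant, up to a shift, with the
HOMFLYPT polynomial as its Euler characteristic. The second and third
Reidemeister moves both come down to cancelling one bigon. The argument uses
only quotients of polynomial rings, and proves invariance over any commutative
ground ring.
\end{abstract}

\section{The complex of a closed braid}\label{sec-one}

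In [KR], Khovanov and Rozansky used matrix factorizations with potential $ax$
to attach triply graded groups $H(D)$ to a closed braid $D$, and proved that,
up to a shift, these groups depend only on the link. The third Reidemeister
move takes up the largest part of their proof. Here we derive the second and
third moves from a single lemma about a free module of rank two. The only
results we quote are Markov's theorem and the skein description of the
HOMFLYPT polynomial.

We first recall the construction. Fix a commutative ring $\K$; in [KR] it is
$\Q$. Braids point upward, and their strands are numbered from left to right.
Put at least one mark on every edge and every crossingless circle of the closed
braid diagram $D$. Let $A$ be the polynomial ring over $\K$ in a variable $a$
of bidegree $(2,0)$ and in the marks, each of bidegree $(0,2)$. The symbol
$\{k,l\}$ raises bidegrees by $(k,l)$.

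A \emph{row} is a pair $(f,g)$ of elements of $A$. A finite list of rows
$(f_r,g_r)$ defines a Koszul factorization: the exterior algebra over $A$ on
generators $\theta_r$, one for each row, with the operator
$$ d=\sum_r \Bigl(f_r\theta_r+g_r\frac{\partial}{\partial\theta_r}\Bigr),
\qquad d^2=\sum_r f_rg_r. $$

An arc running from a mark $x$ to the next mark $y$, with no crossing in
between, contributes the row $(a,y-x)$. At a crossing, let $x,x'$ be the left
and right incoming marks and $y,y'$ the left and right outgoing marks. Put
$$ \ell=y+y'-x-x',\qquad u=y'-x',\qquad v=x-y', $$
so that
\begin{equation}\label{product}
 yy'-xx'=uv+y'\ell .
\end{equation}
The crossing has two resolutions, and each contributes two rows:
$$ \begin{array}{lll}
\Gamma^0\ \text{(parallel arcs)}: & (a,\ell), & (0,u),\\[2pt]
\Gamma^1\ \text{(wide edge)}: & (a,\ell), & (0,uv).
\end{array} $$
The generator of a row $(0,uv)$ has bidegree $(-1,3)$, and all other
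generators have bidegree $(-1,1)$. Thus $d$ has bidegree $(1,1)$. Let $\theta$
be the generator of the second row of the crossing. Define
$\chi_0:C(\Gamma^0)\to C(\Gamma^1)$ and $\chi_1:C(\Gamma^1)\to C(\Gamma^0)$ by
\begin{equation}\label{chi}
 \chi_0(c+\theta c')=vc+\theta c',\qquad \chi_1(c+\theta c')=c+v\theta c',
\end{equation}
where $c,c'$ do not involve $\theta$. Both maps commute with $d$.

These are the factorizations and maps of [KR], written in a convenient basis.
The variables called $x_1,x_2,x_3,x_4$ there are our $y,y',x',x$. The original
rows are $(a,y-x),(a,y'-x')$ for $\Gamma^0$ and $(a,\ell),(0,yy'-xx')$ for
$\Gamma^1$. If $\xi_1,\xi_2$ are their generators, the original maps act on
the basis $1,\xi_1,\xi_2,\xi_1\xi_2$ with images
$$ \begin{array}{lllll}
\chi_0: & v, & x\xi_1-\xi_2, & \xi_2-y'\xi_1, & \xi_1\xi_2,\\[2pt]
\chi_1: & 1, & \xi_1+\xi_2, & y'\xi_1+x\xi_2, & v\xi_1\xi_2.
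\end{array} $$
Taking $\xi_1+\xi_2,\ \xi_2$ as generators for $\Gamma^0$ and
$\xi_1,\ \xi_2-y'\xi_1$ for $\Gamma^1$, and using (\ref{product}), gives the
rows above and the formulas (\ref{chi}).

To a positive and to a negative crossing one assigns, respectively,
\begin{equation}\label{cones}
 C(\Gamma^0)\{0,2\}\stackrel{\chi_0}{\lra}C(\Gamma^1),\qquad
 C(\Gamma^1)\{0,-2\}\stackrel{\chi_1}{\lra}C(\Gamma^0)\{0,-2\},
\end{equation}
with $C(\Gamma^1)$ in cohomological degree $0$ in both cases.\footnote{For the
negative crossing we follow Section 2 of [KR]. The displayed formula in
Section 1 of the May 2005 preprint has the indices $0$ and $1$ interchanged.}
For a resolution $\Gamma$ of all crossings of $D$, let $C(\Gamma)$ be given by
all of its rows. Each mark is incoming once and outgoing once, so $d^2=0$. Let
$H(\Gamma)$ be the bigraded cohomology of $d$. The groups $H(\Gamma)$, shifted
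as in (\ref{cones}), sit at the vertices of a cube whose edges are induced by
$\chi_0$ and $\chi_1$. Insert signs to make the squares anticommute; all
choices give isomorphic results. This defines a complex $CH(D)$ of bigraded
$\K$-modules, with cohomology
$$ H(D)=\bigoplus_{j,k,l}H^j_{k,l}(D). $$

\begin{prop}\label{prop-marks}
Up to isomorphism, $CH(D)$ is independent of the marks.
\end{prop}

We use the same letter for a braid word and for its closed diagram, and write
$\simeq$ for homotopy equivalence.

\begin{prop}\label{prop-moves}
Let $D$ be a braid word on $n$ strands.
\begin{itemize}
\item[{\rm (I)}] $CH(D\sigma_n)\simeq CH(D)$ and
$CH(D\sigma_n^{-1})\simeq CH(D)\{-1,-1\}[-1]$, where $[-1]$ raises the
cohomological degree by one.
\item[{\rm (IIa)}] Inserting $\sigma_i\sigma_i^{-1}$ or $\sigma_i^{-1}\sigma_i$
into $D$ preserves the homotopy type of $CH(D)$.
\item[{\rm (III)}] So does replacing
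$\sigma_i^{-1}\sigma_{i+1}^{-1}\sigma_i^{-1}$ by
$\sigma_{i+1}^{-1}\sigma_i^{-1}\sigma_{i+1}^{-1}$.
\end{itemize}
\end{prop}

Both propositions are proved in Section~\ref{sec-proofs}.

By Markov's theorem [B, Chapter 2], two braids have isotopic oriented closures
exactly when they are connected by conjugations and the moves
$D\leftrightarrow D\sigma_n^{\pm1}$. On the level of words we therefore need
the moves of Proposition~\ref{prop-moves}, cyclic permutation, and commutation
of distant letters. The last two leave the closed diagram as it is. Let $w$ be
the number of positive crossings minus the number of negative ones. The move
$D\to D\sigma_n^{-1}$ lowers $w-n$ by $2$, and the other moves preserve it.
Hence we obtain Theorem 1 of [KR], with the shift made explicit.

\begin{theorem}\label{thm-one}
Let $D,D'$ be braid diagrams of the same oriented link, with $n,n'$ strands
and writhes $w,w'$. Put $m=\frac12\bigl((w-n)-(w'-n')\bigr)$. Then
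$$ H^j_{k,l}(D')\cong H^{j-m}_{k+m,\,l+m}(D)\qquad\text{for all } j,k,l. $$
\end{theorem}

Next consider a function $F$ on braids that is invariant under conjugation and
satisfies
\begin{equation}\label{rules}
\begin{array}{c}
F(D\sigma_n)=F(D),\qquad F(D\sigma_n^{-1})=-t^{-1}q^{-1}F(D)
 \qquad(D\text{ on }n\text{ strands}),\\[4pt]
q^{-1}F(D\sigma_i)-qF(D\sigma_i^{-1})=(q^{-1}-q)F(D),\\[4pt]
F(\text{one strand})=t^{-1}/(q^{-1}-q).
\end{array}
\end{equation}
It is classical that these rules compute $F(D)$ for every $D$, as a rational
function of $t$ and $q$, and that $(-t^{-1}q^{-1})^{(w-n+1)/2}F(D)$ is the
HOMFLYPT polynomial of the closure, in a suitable normalization
[J, Sections 5 and 6].\footnote{The list of properties of $F$ in the preprint
of [KR] has the opposite sign on the right of the skein relation. The sign in
(\ref{rules}) is the one that agrees with the relation given there for the
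normalized polynomial.} The following is Theorem 2 of [KR].

\begin{theorem}\label{thm-two}
Let $\K$ be a field. Each $H^j_{k,l}(D)$ is finite dimensional, and
$$ \langle D\rangle=\sum_{j,k,l}(-1)^jt^kq^l\dim H^j_{k,l}(D) $$
is a Laurent series in $q$, with coefficients in $\Z[t,t^{-1}]$, equal to
$F(D)$.
\end{theorem}

Several proofs of Theorem~\ref{thm-one} are known. The original one treats
move III by computing spaces of morphisms between factorizations and proving
that a certain complex is indecomposable. To our knowledge the shortest ones
pass through Soergel bimodules. Khovanov [Kh] identified $H(D)$ with the
homology obtained by applying Hochschild homology to Rouquier's complexes.
Webster [We] and Rouquier [Ro2] then proved invariance by checking move I and
quoting the braid relations from [Ro1]; see also Rasmussen [Ra]. On this route
the difficulty lies in the braid relation. Rouquier finds the terms of a
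reduced complex from Soergel's results on dihedral groups, and then needs a
separate argument to recover its differential. The diagrammatic proofs of
Elias and Krasner [EK], [Kr], which work over $\Z$, split off the bimodule of
the longest permutation and follow the differential through the resulting
cancellations. Gilmore [G] uses explicit splittings of rings attached to
resolutions in a related theory.

Our simplification concerns this step. The cube of each of the moves IIa and
III contains exactly one bigon, which is free of rank two over the ring of a
wide edge. We divide the cube by a contractible subcomplex that contains both
generators of the bigon. For move IIa a single term is left. For move III every
remaining term is generated by the unit of a ring. The maps in that cube take
units to units, up to sign, so there is no differential to compute. Nor do we
have to identify the first term: it is enough to see that its annihilator is
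the same on both sides of the move. No Hochschild homology, invariant theory,
morphism spaces or diagrammatic relations are needed.

We end this section with the sources of the remaining ingredients and two
comments.

\begin{itemize}
\item The basis (\ref{chi}) and the argument for move I are from [KR].
Lemma~\ref{lem-row} is a form of their exclusion of variables, and
Lemma~\ref{lem-local} is essentially Webster's local reduction [We]. The
absolute normalization of the grading is in [Wu] and [Ra].
\item The cancellation in Lemma~\ref{lem-bigon} is a case of Gaussian
elimination [BN]. The symmetric complex (\ref{hexagon}) is Rouquier's, who
describes its terms by unions of graphs of permutations [Ro1]. The proof of
Lemma~\ref{lem-ideal} is the usual localization of Bott--Samelson bimodules.
The submodule generated by $1$ and the element $\zeta$ below are familiar from
the decomposition of such a bimodule (see [L]), and Kitchloo [Ki] uses the
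Bott--Samelson map to embed one complex of bimodules in another.
\item The proofs of IIa and III make no use of the fact that the rest of the
diagram is a braid.
\item In [KR] the moves are first established for tangles, in a homotopy
category of factorizations. We bypass that intermediate statement and do not
reprove it.
\end{itemize}

\section{Proofs}\label{sec-proofs}

{\bf 1. Removing rows.}

\begin{lemma}\label{lem-row}
Let $C$ be given by rows $(f_r,g_r)$ over a commutative ring $A$, with
$\sum f_rg_r=0$. Suppose that $g_s$ is not a zero divisor. Then setting
$\theta_s=0$ and $g_s=0$ is a quasi-isomorphism from $C$ onto the complex given
by the other rows over $A/(g_s)$.
\end{lemma}

\emph{Proof:} Write $C=M\oplus\theta_sM$, where $M$ does not involve
$\theta_s$. For $c\in M$ we have $d(\theta_sc)\equiv g_sc$ modulo $\theta_sM$.
Since $g_s$ is injective on $M$, the map $d$ is injective on $\theta_sM$, and
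$$ g_sM\oplus\theta_sM=d(\theta_sM)\oplus\theta_sM. $$
This is an acyclic subcomplex, and it is the kernel of our map. $\square$

\vspace{0.1in}

Apply the lemma to the row $(a,y-x)$ of an arc with two different ends. It
merges the two marks, and it commutes with all the maps (\ref{chi}). Any two
markings have a common refinement, so Proposition~\ref{prop-marks} follows.

Now let $T$ be a piece of $D$ that is a braid on two or three adjacent strands.
After adding marks, $T$ has distinct marks $x_i$ along the bottom and $y_i$
along the top, numbered from left to right. Let $S$ be the polynomial ring over
$\K$ in these boundary marks. For a resolution $\Gamma$ of $T$, let $B(\Gamma)$
be the polynomial ring in all marks of $T$ modulo the entries $g_r$ of the rows
of $\Gamma$. By (\ref{product}), the relations are as follows:
\begin{center}
marks joined by an arc are equal;\\
the inputs and the outputs of a wide edge have the same sum and product.
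\end{center}
Arrange the rings $B(\Gamma)$ in a cube as in (\ref{cones}), with $\chi_1$ the
quotient map and $\chi_0$ multiplication by $v$. We get a complex $B(T)$ of
graded $S$-modules.

\begin{lemma}\label{lem-local}
Let $D'$ be obtained from $D$ by replacing $T$ with $T'$. If
$B(T)\simeq B(T')$ as complexes of graded $S$-modules, then
$CH(D)\simeq CH(D')$.
\end{lemma}

\emph{Proof:} Remove the rows of $\Gamma$ one by one, from the bottom of $T$ to
the top. At an arc, $y-x$ is monic in the new variable $y$. At a crossing,
$\ell$ is monic in $y$, and once $y$ is eliminated, $u$ and $-uv$ are monic in
the free variable $y'$. So we never meet a zero divisor, and
Lemma~\ref{lem-row} gives
$$ H(\Gamma\cup\Delta)\cong H\bigl(B(\Gamma)\otimes_SC(\Delta)\bigr) $$
for each resolution $\Delta$ of the rest of $D$. Here $C(\Delta)$ is given by
the rows outside $T$, over the polynomial ring in $a$ and the boundary and
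outer marks. By (\ref{chi}), these isomorphisms turn the maps at the crossings
of $T$ into those of $B(T)$, and commute with the maps at the other crossings.

Thus $CH(D)$ is the total complex obtained by applying to $B(T)$ the functor
$$ N\longmapsto\bigoplus_\Delta H\bigl(N\otimes_SC(\Delta)\bigr), $$
which takes graded $S$-modules killed by $\sum y_i-\sum x_i$ to complexes of
bigraded $\K$-modules. The functor is the same for $D$ and $D'$. It is
additive, so it preserves homotopy equivalences. $\square$

\vspace{0.15in}

{\bf 2. Move I.}

\vspace{0.1in}

At the new crossing of $D\sigma_n^{\pm1}$ the right output is joined to the
right input. Put a single mark on this loop, so that $x'=y'$ and $u=0$. Both
resolutions of the crossing now have the rows $(a,y-x)$ and $(0,0)$, and the
first of these is the row of an arc of $D$. Use $v=x-y'$ as a variable in place
of $y'$. Over each resolution $\Delta$ of $D$, both complexes become
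$C(\Delta)\otimes_\K(\K[v]\oplus\theta\K[v])$, with $d$ acting on the first
factor only. By (\ref{chi}), $CH(D\sigma_n^{\pm1})$ is the tensor product of
$CH(D)$ with the complex
$$ \K[v]\oplus\theta\K[v]\lra\K[v]\oplus\theta\K[v] $$
whose differential is $\mathrm{diag}(v,1)$ for $\sigma_n$ and
$\mathrm{diag}(1,v)$ for $\sigma_n^{-1}$. This complex is the direct sum of a
contractible complex and one copy of $\K$ in the target. For $\sigma_n$ the
copy is spanned by $1$, in cohomological degree $0$ and bidegree $(0,0)$. For
$\sigma_n^{-1}$ it is spanned by $\theta$, in cohomological degree $1$ and
bidegree $(-1,1)+(0,-2)=(-1,-1)$. This proves (I).

\vspace{0.15in}

{\bf 3. Cancelling a bigon.}

\vspace{0.1in}

Write $B_{i_1\dots i_p}$ for the ring of the resolution whose wide edges, from
bottom to top, are in positions $i_1,\dots,i_p$; a wide edge in position $i$
joins strands $i$ and $i+1$. Let $I_{i_1\dots i_p}$ be the kernel of the map
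$S\to B_{i_1\dots i_p}$. The ring of a resolution without wide edges is
$B_\emptyset=S/I_\emptyset$, and likewise $B_i=S/I_i$.

The relations at a wide edge can be written as
\begin{equation}\label{root}
 y'=x+x'-y,\qquad (y-x)(y-x')=0.
\end{equation}
So placing a wide edge on top of a resolution gives a ring that is free over
the old one, with basis $1,y$.

The \emph{bigon} is $B_{11}$. Let $z$ be the left one of the two marks between
its wide edges. The bottom, middle and top pairs of marks all have the same sum
and product. Therefore
$$ B_{11}=B_1[z]/\bigl((z-x_1)(z-x_2)\bigr) $$
is free over $B_1$, with basis $1,z$.

\begin{lemma}\label{lem-bigon}
Let $X$ be a complex of graded $S$-modules in which, up to shifts, $B_{11}$ is
a direct summand of $X^j$ and $B_1$ is a direct summand of $X^{j+1}$. Let
$e\in X^j$ be the unit of $B_{11}$, and let $\zeta\in X^{j-1}$ be homogeneous.
Assume that
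\begin{itemize}
\item[{\rm (i)}] $I_1\zeta=0$, and the $B_{11}$-component of $d\zeta$ is
$\pm z+se$ for some $s\in S$;
\item[{\rm (ii)}] the $B_1$-component of $de$ is $\pm1$.
\end{itemize}
Let $W$ be the subcomplex spanned over $S$ by $\zeta,d\zeta,e,de$. Then
$X\simeq X/W$. Moreover, $W^j$ projects isomorphically onto $B_{11}$, and
$W^{j+1}$ onto $B_1$.
\end{lemma}

\emph{Proof:} All four generators are killed by $I_1$, so $W$ is a complex of
$B_1$-modules. The elements $d\zeta,e$ project to a basis of $B_{11}$, and $de$
projects to a basis of $B_1$. This gives the last assertion, and shows that $W$
is free over $B_1$ on the four generators. Hence $W$ has a contracting homotopy
$h$.

The two projections give retractions $X^j\to W^j$ and $X^{j+1}\to W^{j+1}$. The
coefficient of $z$ in the $B_{11}$-component of $d$ gives, up to sign, a
retraction $X^{j-1}\to B_1\cong S\zeta$. Call these retractions $\rho$. Then
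$dh\rho+h\rho d$ is a chain map $X\to W$ that is the identity on $W$. So
$X\cong W\oplus X/W$. $\square$

\vspace{0.15in}

{\bf 4. Move IIa.}

\vspace{0.1in}

For $T=\sigma_1\sigma_1^{-1}$ or $\sigma_1^{-1}\sigma_1$, the complex $B(T)$ is
$$ B_1\lra B_{11}\{0,-2\}\oplus B_\emptyset\lra B_1\{0,-2\}, $$
in degrees $-1,0,1$. Let $\zeta$ be the unit of the first term. The
$B_{11}$-component of $d\zeta$ is $\pm v$, where $v$ is taken at the positive
crossing. It equals $\pm(z-x_2)$ if that crossing is the lower one, and
$\pm(z-y_2)$ if it is the upper one. The second map sends $e$ to $\pm1$. By
Lemma~\ref{lem-bigon}, $B(T)\simeq B_\emptyset$, the complex of the trivial
braid. Now Lemma~\ref{lem-local} gives (IIa).

\vspace{0.15in}

{\bf 5. Move III.}

\begin{lemma}\label{lem-ideal}
On three strands, $I_{121}=I_{212}$.
\end{lemma}

\emph{Proof:} At each wide edge, set the outputs equal to the inputs, either in
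the same or in the opposite order. This gives $2^p$ homomorphisms
$B_{i_1\dots i_p}\to\K[x_1,x_2,x_3]$. We claim that they have no common kernel,
and argue by induction on $p$, the case $p=0$ being clear. By (\ref{root}), any
element has the form $b+b'y$ with $b,b'\in B_{i_1\dots i_{p-1}}$. Each of the
homomorphisms $\varphi$ of the smaller ring has two extensions, which send $y$
to two different variables $x_i,x_j$. If both kill $b+b'y$, then
$\varphi(b')(x_i-x_j)=0$, so $\varphi(b')=\varphi(b)=0$. The claim follows.

For each of the words $121$ and $212$, these homomorphisms send
$(y_1,y_2,y_3)$ to all six permutations of $(x_1,x_2,x_3)$. So both ideals
consist of the polynomials that vanish under these six substitutions.
$\square$

\vspace{0.1in}

Let $T=\sigma_1^{-1}\sigma_2^{-1}\sigma_1^{-1}$. Apart from the overall shift
$\{0,-6\}$, the complex $X=B(T)$ is
$$ B_{121}\lra B_{12}\oplus B_{11}\oplus B_{21}\lra
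 B_1\oplus B_2\oplus B_1\lra B_\emptyset, $$
in degrees $0$ to $3$. Label the units of the eight rings by the word $121$,
with a $0$ in place of each crossing that is resolved into parallel arcs. The
edges of the cube are quotient maps, and we choose their signs so that
\begin{equation}\label{units}
\begin{array}{ll}
de_{121}=e_{120}-e_{101}+e_{021},\qquad & de_{101}=e_{001}-e_{100},\\[2pt]
de_{120}=e_{020}-e_{100}, & de_{021}=e_{001}-e_{020},\\[2pt]
de_{100}=de_{020}=de_{001}=e_{000}. &
\end{array}
\end{equation}

Let $z$ be the mark that goes directly from the bottom crossing to the top one.
The other two inner marks equal $x_1+x_2-z$ and $y_1+y_2-z$. At the middle
crossing, $v=x_1+x_2-z-y_3$. Let $\zeta$ be this element of $B_{121}$. It is
the image of $e_{101}$ under the $S$-linear map $\chi_0:B_{11}\to B_{121}$ of
the middle crossing, so $I_1\zeta=0$. The $B_{11}$-component of $d\zeta$ is
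$z-(x_1+x_2-y_3)$. Thus Lemma~\ref{lem-bigon} applies with $e=e_{101}$, and
$X\simeq X/W$. We read off the terms of $X/W$.

\emph{Degree $0$.} The ring $B_{121}$ is generated over $S$ by $z$, and
$(z-x_1)(z-x_2)=0$. So as a module it is spanned by $e_{121}$ and $\zeta$.
Suppose that $se_{121}=s'\zeta$ with $s,s'\in S$. Apply $d$ and compare the
coefficients of $z$ in $B_{11}$. We get $s'\in I_1$, so $s'\zeta=0$. Hence
$B_{121}/S\zeta\cong Se_{121}=S/I_{121}$.

\emph{Degree $1$.} The bigon disappears and $B_{12}\oplus B_{21}$ remains. In
each of these two rings the inner mark is a linear combination of boundary
marks, so they are $S/I_{12}$ and $S/I_{21}$.

\emph{Degree $2$.} The relation $e_{001}=e_{100}$ identifies the two copies of
$B_1$.

Every term is now generated by units, and $e_{101}=0$. By (\ref{units}), $X/W$
is the complex
\begin{equation}\label{hexagon}
S/I_{121}
\xrightarrow{\left(\begin{smallmatrix}1\\1\end{smallmatrix}\right)}
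S/I_{12}\oplus S/I_{21}
\xrightarrow{\left(\begin{smallmatrix}-1&1\\1&-1\end{smallmatrix}\right)}
S/I_1\oplus S/I_2
\xrightarrow{\left(\begin{smallmatrix}1&1\end{smallmatrix}\right)}
S/I_\emptyset .
\end{equation}

The reflection $x_i\mapsto x_{4-i}$, $y_i\mapsto y_{4-i}$ respects the
relations at arcs and wide edges, and the quotient maps. It carries $B(T)$ to
$B(T')$, where $T'=\sigma_2^{-1}\sigma_1^{-1}\sigma_2^{-1}$. So $B(T')$ is
homotopy equivalent to (\ref{hexagon}) with the indices $1$ and $2$ exchanged.
By Lemma~\ref{lem-ideal} this is the same complex. Lemma~\ref{lem-local} now
gives (III). Proposition~\ref{prop-moves} and Theorem~\ref{thm-one} are proved.
$\square$

\vspace{0.15in}

{\bf 6. The Euler characteristic.}

\vspace{0.1in}

Let $\K$ be a field. Every resolution $\Gamma$ of $D$ has a row with $f_r=a$,
and the anticommutator of $d$ with $\partial/\partial\theta_r$ is then $a$. So
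$a$ acts by zero on the finitely generated $A$-module $H(\Gamma)$, which is
therefore finitely generated over the polynomial ring in the marks. These have
bidegree $(0,2)$. It follows that $H(\Gamma)$ is finite dimensional in each
bidegree, and that its Poincar\'e series is a Laurent series in $q$ over
$\Z[t,t^{-1}]$. The series $\langle D\rangle$ is the alternating sum of these
series, shifted as in (\ref{cones}).

Let $E$ be the corresponding sum for $D$ followed by a wide edge in position
$i$. By (\ref{cones}),
$$ \langle D\sigma_i\rangle=E-q^2\langle D\rangle,\qquad
 \langle D\sigma_i^{-1}\rangle=q^{-2}\bigl(E-\langle D\rangle\bigr), $$
which gives the skein relation in (\ref{rules}). The one-strand diagram with
one mark $x$ has the single row $(a,0)$. Its cohomology is $\theta\K[x]$, with
Poincar\'e series $t^{-1}q/(1-q^2)=t^{-1}/(q^{-1}-q)$. By
Proposition~\ref{prop-moves}, $\langle D\rangle$ depends only on the conjugacy
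class of the braid and obeys the two remaining rules in (\ref{rules}). Hence
$\langle D\rangle=F(D)$, which proves Theorem~\ref{thm-two}. $\square$

\vspace{0.2in}

{\bf References}

\vspace{0.05in}

\noindent
[BN] D.~Bar-Natan, Fast Khovanov homology computations, \emph{J. Knot Theory
Ramifications} 16 (2007), 243--255.

\noindent
[B] J.~Birman, \emph{Braids, links, and mapping class groups}, Ann. of Math.
Studies 82, Princeton University Press, 1974.

\noindent
[EK] B.~Elias and D.~Krasner, Rouquier complexes are functorial over braid
cobordisms, arXiv 0906.4761.

\noindent
[G] A.~Gilmore, Invariance and the knot Floer cube of resolutions, arXiv
1007.2609.

\noindent
[J] V.~F.~R.~Jones, Hecke algebra representations of braid groups and link
polynomials, \emph{Ann. of Math.} 126 (1987), 335--388.

\noindent
[Kh] M.~Khovanov, Triply-graded link homology and Hochschild homology of
Soergel bimodules, arXiv math/0510265.

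\noindent
[KR] M.~Khovanov and L.~Rozansky, Matrix factorizations and link homology II,
\emph{Geom. Topol.} 12 (2008), 1387--1425, arXiv math/0505056.

\noindent
[Ki] N.~Kitchloo, Soergel bimodules, the Steenrod algebra and triply graded
link homology, arXiv 1305.4725.

\noindent
[Kr] D.~Krasner, Integral HOMFLY-PT and $sl(n)$-link homology, arXiv 0910.1790.

\noindent
[L] N.~Libedinsky, Gentle introduction to Soergel bimodules I: The basics,
arXiv 1702.00039.

\noindent
[Ra] J.~Rasmussen, Some differentials on Khovanov--Rozansky homology, arXiv
math/0607544.

\noindent
[Ro1] R.~Rouquier, Categorification of the braid groups, arXiv math/0409593.

\noindent
[Ro2] R.~Rouquier, Khovanov--Rozansky homology and 2-braid groups, arXiv
1203.5065.

\noindent
[We] B.~Webster, Khovanov--Rozansky homology via a canopolis formalism, arXiv
math/0610650.

\noindent
[Wu] H.~Wu, Braids, transversal links and the Khovanov--Rozansky theory, arXiv
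math/0508064.

\end{document}
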